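\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Random Dyadic Shift Scattering Revisited:}\\[3pt]
\Large\textbf{A Short Proof of Scale-Uniform Deformation Stability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
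\noindent
Chung proved that the scattering map built from a smooth dyadic shift on a random lattice is stable under $C^2$ deformations, with a constant independent of the number of scales. We give a short, self-contained proof of a stronger estimate, in which the curvature of the deformation does not appear. When the lattice offset is measured from the output point, the random shift becomes a convolution. Its deformation defect is then an integral of first-order commutators, with no remainder, and one integration by parts reduces each commutator to Bessel inequalities. The proof needs neither the $T(1)$ theorem nor the Fourier transform. The same method proves Chung's conjecture for the Haar generator and identifies the sharp logarithmic loss.
\end{abstract}

\noindent\textbf{Keywords:} dyadic shift; scattering transform; deformation stability; Bessel family\\
\textbf{MSC 2020:} 42B20, 42C40

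%==================================================================
\section{Introduction}

\paragraph{Dyadic shifts.}
A dyadic shift passes the wavelet coefficient of each interval to two wavelets of the next generation, with opposite signs. Petermichl [P00] recovered the Hilbert transform as an average of such operators. Chung [Chu26] inserted a modulus before the average and obtained a lattice counterpart of Mallat's scattering transform [M12].

\paragraph{The network.}
Let $S_\beta$ be the shift with $J+1$ scales on a lattice with random offset $\beta$, and let $A_J$ be convolution with a window $\phi$ dilated by $2^J$ (Section~\ref{sec:setting}). The feature map is
\[
\Phi f=(A_Jf,\ A_J\Psi_1'f),\qquad \Psi_1'f=\E_\beta\abs{S_\beta f}.
\]
The problem is to bound its response to a warp $L_\tau f(x)=f(x-\tau(x))$, uniformly in $J$. Throughout, $\eps=\norm{\tau'}_\infty\le\frac12$.

\paragraph{What is known.}
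The main theorem of [Chu26] (Theorem 5.15, announced there as Corollary 1.3) states that for a $C^{1,\delta}$ generator $\psi$ and a bounded $C^2$ warp with $\nu=\norm{\tau''}_\infty$,
\begin{equation}\label{eq:chung}
\norm{\Phi(L_\tau f)-\Phi f}\le C_\psi\big[\eps+\eps\nu^\delta+\eps^\delta\nu+2^{-J}\norm{\phi'}_1\norm\tau_\infty\big]\norm f .
\end{equation}
It rests on the bound $C(\eps+\eps\nu^\delta+\eps^\delta\nu)\norm f$ for the root mean square of a linear defect $G_\beta f$ [Chu26, Theorem 1.2(iii)]. That proof, the only one we know of, expands the kernel of $G_\beta$ by Taylor's formula and treats the linear term with the $T(1)$ theorem [DJ84]. The remainder can grow with $J$ on a fixed lattice, so it needs a second argument: one freezes the slope of $\tau$, superposes over the slopes, converts lattice averages into Fourier multipliers and estimates their symbols.

\paragraph{Main result.}
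We avoid both arguments, and the curvature terms disappear as well.

\begin{theorem}[Scale-uniform stability]\label{thm:main}
Let $\psi\in C^{1,\delta}$ be a real, compactly supported orthonormal wavelet, with any child offset. Let $\tau\in C^1$ and $\eps=\norm{\tau'}_\infty\le\frac12$. For all $J\ge0$ and $f\in L^2(\R)$:
\begin{enumerate}[label=(\roman*)]
\item $\norm{\Psi_1'(L_\tau f)-L_\tau\Psi_1'f}+\big(\E_\beta\norm{G_\beta f}^2\big)^{1/2}\le C_\psi\,\eps\norm f$;
\item if $\tau$ is bounded, $\norm{\Phi(L_\tau f)-\Phi f}\le C_\psi\big[\eps+2^{-J}\norm{\phi'}_1\norm\tau_\infty\big]\norm f$.
\end{enumerate}
The constant $C_\psi$ is independent of $J$, $\tau$, $\phi$ and $f$.
\end{theorem}
\noindent Part (ii) implies \eqref{eq:chung}. Part (i) implies Theorem 1.2(iii) of [Chu26] and the smooth case of Theorem 1.2(ii). Whether the curvature terms can be removed was asked in [Chu26, Section 7].

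\paragraph{Extensions.}
The method also applies to the Haar function.

\begin{theorem}[Haar, general warps]\label{thm:haar}
For the Haar generator and $0<\eps\le\frac12$, Theorem~\ref{thm:main} holds with $\eps\sqrt{\log(e/\eps)}$ in place of $\eps$ on the right-hand sides. For $G_\beta$ this order is optimal, already among affine warps.
\end{theorem}
\noindent This proves [Chu26, Conjecture 5.22] and sharpens the Haar case of [Chu26, Theorem 1.2(ii)]. Proposition~\ref{prop:single} recovers the remaining inequalities of that theorem, which concern one lattice.

\paragraph{The mechanism.}
The proof of Theorem~\ref{thm:main} has three steps. (a) \emph{Moving the lattice with the output point.} For each $u$, the map $Uf(u,x)=S_{x-u}f(x)$ is a convolution in $x$, and averaging in $u$ is the same as averaging in $\beta$. (b) \emph{A path of warps.} Since $U$ commutes with $\partial_x$, differentiation along $\mathrm{id}-t\tau$ expresses $UL_\tau-L_\tau U$ exactly through the commutators $S_\beta(bg')-bS_\beta(g')$ with $\norm{b'}_\infty\le2\eps$. This step replaces the whole analysis of the remainder. (c) \emph{Integration by parts.} Each commutator is a sum of three wavelet-type series, which are bounded by Bessel inequalities. This step replaces the $T(1)$ theorem. Apart from the inequalities of Schur, Young and Minkowski, the only result we quote is the $L^2$ bound for the dyadic maximal function.

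\paragraph{Related work.}
\emph{Dyadic shift scattering.} The model and the defect $G_\beta$ are from [Chu26]. Step (a) is a reformulation of Chung's local translation identity. The estimate in (c) is equivalent to [Chu26, Proposition 5.2], and our proof of it starts from an infinitesimal version of the splitting in [Chu26, Proposition 4.4].

\emph{Commutators.} The link between Calder\'on's commutator [Cal65] and conjugation by a change of variable goes back to Coifman--Meyer [CM79]; see also [Sem07, Section 5]. Elgindi--Masmoudi [EM14] bound commutators of singular integrals with measure-preserving bi-Lipschitz maps. Lemma~\ref{lem:bessel} is a form of the classical lemma on vaguelettes [MC97]. In Lemma~\ref{lem:weight} we subtract a mean and apply Carleson's embedding argument. This is the Coifman--Meyer device [CM78] behind the square function estimates of Christ--Journ\'e [CJ87] and Semmes [Sem90]. Both lemmas are proved here in full.

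\emph{Scattering.} The passage from a commutator bound and a pooling bound to stability is Mallat's [M12]. Nicola--Trapasso [NT23] extended his theorem to $C^{1+\alpha}$ warps. Getter--Trapasso [GT26] differentiate filters conjugated by a deformation flow in their study of wave-packet scattering. Thus the idea in (b) is known for convolutions. Our observation is that (a) makes it available for the random shift.

\paragraph{Organization.}
Section~\ref{sec:setting} contains the definitions. Section~\ref{sec:comm} carries out step (c), and Section~\ref{sec:stab} carries out steps (a) and (b) and completes the proof of Theorem~\ref{thm:main}. The extensions, which that proof does not use, are in Section~\ref{sec:ext}. Section~\ref{sec:disc} lists what is left open.

%==================================================================
\section{Setting}\label{sec:setting}

Norms without a subscript are $L^2$ norms or operator norms, and $T_af=f(\cdot-a)$. Constants $C$ depend only on $\psi$, $L$, $m$ and $\delta\in(0,1)$.

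\subsection{Generators, lattices and shifts}
The generator $\psi$ is a bounded real orthonormal wavelet with $\int\psi=0$, supported in $[0,L]$, where $L\ge1$ is an integer. For a child offset $m\in\{0,\dots,L-1\}$ put
\[
\Theta(s)=\psi(2s-m)-\psi(2s-m-1),\qquad Z(s)=\frac12\int_0^1\psi(2s-m-t)\,dt .
\]
Both functions are supported in $[0,L]$, and $Z'=\Theta$, $\int Z=0$.

Fix $J\ge0$. For $\beta\in\R$ let $\D^\beta$ consist of the intervals $I=\beta+2^{-j}[k,k+1)$ with $0\le j\le J$ and $k\in\Z$. Sums over $I$ run over $\D^\beta$, and $\E_\beta$ is the integral over $\beta\in[0,1)$. With $x_I$ the left endpoint of $I$, set
\[
\eta_I(x)=\abs I^{-1/2}\eta\Big(\frac{x-x_I}{\abs I}\Big),\qquad I^*=[x_I,\,x_I+L\abs I],\qquad \avg g_I=\frac1{\abs I}\int_Ig .
\]
We write $\eta_I'$ for the derivative of $\eta_I$, so that $\abs I\eta_I'=(\eta')_I$. Note that $I\subset R$ implies $I^*\subset R^*$. The shift is
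\[
S_\beta f(x)=\sum_I\ip f{\psi_I}\Theta_I(x)=\int K_\beta(x,v)f(v)\,dv .
\]
The $\Theta_I$ are orthonormal, being normalized differences of disjoint pairs of wavelets. Hence $\norm{S_\beta}\le1$. The sum is locally finite, $K_0$ is a bounded Borel function, and
\begin{equation}\label{eq:kernel}
K_\beta(x,v)=K_0(x-\beta,v-\beta),\qquad K_{\beta+1}=K_\beta,\qquad K_\beta(x,v)=0\ \text{ if }\abs{x-v}>L .
\end{equation}

\subsection{Feature map and deformations}
The window satisfies $\phi\ge0$, $\int\phi=1$ and $\phi'\in L^1$, and $A_Jf=\phi_J*f$ with $\phi_J=2^{-J}\phi(2^{-J}\cdot)$. The map $\Phi$ of the introduction takes values in $L^2\oplus L^2$. For a warp $\tau\in C^1$ put $\rho=\mathrm{id}-\tau$. Then $\frac12\le\rho'\le\frac32$, and $L_\tau f=f\circ\rho$ satisfies $\norm{L_\tau}\le\sqrt2$. Chung's defect is
\[
G_\beta f(x)=S_\beta[\Lambda_\tau f](x)-S_\beta[T_{\tau(x)}f](x),\qquad \Lambda_\tau f=(1-\tau')L_\tau f .
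\]

%==================================================================
\section{The first-order commutator}\label{sec:comm}

In this section $\beta$ is fixed.

\subsection{Bessel bounds}
A family $(a_I)$ is \emph{Bessel with bound $B$} if $\sum_I\abs{\ip g{a_I}}^2\le B^2\norm g^2$ for all $g\in L^2$. By duality this is equivalent to $\norm{\sum_I\lambda_Ia_I}\le B\norm\lambda_{\ell^2}$, and so to the Gram matrix having norm at most $B^2$. For a real function $\eta$ supported in $[0,L]$, we call $\eta_I$ a \emph{bump on $I$} of \emph{size}
\[
[\eta]=\norm\eta_\infty+\sup_{y\ne0}\,\abs y^{-\delta}\norm{\eta(\cdot+y)-\eta}_1 .
\]
The size is finite for $\eta\in C^\delta$ and for step functions. In a family of bumps, $\eta$ may vary with $I$.

\begin{lemma}[Mean-zero bumps]\label{lem:bessel}
If each $a_I$ is a bump on $I$ of size at most $M$ and $\int a_I=0$, then $(a_I)$ is Bessel with bound $CM$.
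\end{lemma}
\begin{proof}
Let $\Gamma_{jk}$ be the block of the Gram matrix with entries $\ip{a_I}{a_R}$, where $\abs I=2^{-j}$ and $\abs R=2^{-k}$. By symmetry assume $n=k-j\ge0$. Each entry is at most $LM^22^{-n/2}$ in modulus, and for fixed $R$ at most $2L+1$ entries are nonzero. Since $\int a_R=0$, we may also subtract from $a_I$ its mean over $R^*$, which gives
\[
\abs{\ip{a_I}{a_R}}\le\frac{M\abs R^{-1/2}}{L\abs R}\int_{\abs y\le L\abs R}\int_{R^*}\abs{a_I(x+y)-a_I(x)}\,dx\,dy .
\]
The intervals $R^*$ cover almost every point $L$ times, and $\norm{a_I(\cdot+y)-a_I}_1\le M\abs I^{1/2}(\abs y/\abs I)^\delta$. Thus the absolute row sums of $\Gamma_{jk}$ are at most $CM^22^{n/2-n\delta}$, while the absolute column sums are at most $CM^22^{-n/2}$. By Schur's test,
\begin{equation}\label{eq:gram}
\norm{\Gamma_{jk}}\le CM^22^{-\delta\abs{j-k}/2}.
\end{equation}
Summing over the block diagonals bounds the Gram matrix by $CM^2$.
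\end{proof}

\begin{lemma}[A Lipschitz factor]\label{lem:weight}
Let $\zeta$ be a real Lipschitz function supported in $[0,L]$, with $\int\zeta=0$ and $[\zeta']<\infty$. Let $b\in C^1$ be real with $\norm{b'}_\infty\le1$. Then the functions $a_I=(b-b(x_I))\,\zeta_I'$ are Bessel, with a bound depending only on $\zeta$, $L$ and $\delta$.
\end{lemma}
\begin{proof}
In this proof $C$ may depend on $\zeta$. We have $a_I=(w\zeta')_I$, where $w(s)=(b(x_I+s\abs I)-b(x_I))/\abs I$ is $1$-Lipschitz and vanishes at $0$. Hence $a_I$ is a bump of size at most $C$. Its integral is $c_I=-\ip{b'}{\zeta_I}$, so $\abs{c_I}\le\norm\zeta_1\abs I^{1/2}$. Write
\begin{equation}\label{eq:mean}
\ip g{a_I}=\ip g{a_I^\circ}+c_I\avg g_I,\qquad a_I^\circ=a_I-c_I\abs I^{-1}\one_I .
\end{equation}
The $a_I^\circ$ are mean-zero bumps of size at most $C$, so Lemma~\ref{lem:bessel} handles the first term. For the second, the same lemma applied to $(\zeta_I)$ shows that for every $R\in\D^\beta$,
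\[
\sum_{I\subset R}c_I^2\le\sum_I\abs{\ip{b'\one_{R^*}}{\zeta_I}}^2\le C\abs R .
\]
Let $g^*=\sup_I\abs{\avg g_I}\one_I$ be the dyadic maximal function; Doob's inequality [Doo53] states that $\norm{g^*}\le2\norm g$. Every $I$ with $\abs{\avg g_I}>\lambda$ lies in a maximal such interval $R$, and these $R$ partition $\{g^*>\lambda\}$. Therefore
\begin{equation}\label{eq:carleson}
\sum_Ic_I^2\abs{\avg g_I}^2=\int_0^\infty2\lambda\sum_{I:\,\abs{\avg g_I}>\lambda}c_I^2\,d\lambda\le C\int_0^\infty2\lambda\,\abs{\{g^*>\lambda\}}\,d\lambda\le4C\norm g^2 .
\end{equation}
This proves the lemma. The constant in \eqref{eq:carleson} depends on $\zeta$ only through $[\zeta]$.
\end{proof}

\subsection{Integration by parts}
\begin{proposition}[Commutator bound]\label{prop:comm}
Let $\psi\in C^{1,\delta}$. For real $b\in C^1$ with bounded derivative and $g\in C^1_c$,
\[
\norm{S_\beta(bg')-b\,S_\beta(g')}\le C\norm{b'}_\infty\norm g .
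\]
\end{proposition}
\begin{proof}
Assume $\norm{b'}_\infty\le1$. The term indexed by $I$ does not change when we subtract the constant $b(x_I)$ from $b$, so the commutator equals
\[
\sum_I\ip{g'}{(b-b(x_I))\psi_I}\,\Theta_I-\sum_I\ip{g'}{\psi_I}\,(b-b(x_I))\Theta_I .
\]
Integrate by parts in both inner products, and use $\Theta_I=\abs IZ_I'$ in the second sum. The result is
\begin{equation}\label{eq:three}
-\sum_I\ip{b'g}{\psi_I}\,\Theta_I-\sum_I\ip g{(b-b(x_I))\psi_I'}\,\Theta_I+\sum_I\ip g{(\psi')_I}\,(b-b(x_I))Z_I' .
\end{equation}
All the families here are Bessel. Indeed, $(\psi_I)$ and $(\Theta_I)$ are orthonormal, Lemma~\ref{lem:bessel} covers $((\psi')_I)$, and Lemma~\ref{lem:weight} with $\zeta=\psi$ and $\zeta=Z$ covers the other two. Each sum therefore has norm at most $C\norm g$.
\end{proof}

%==================================================================
\section{Scale-uniform stability}\label{sec:stab}

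\subsection{The random shift as a convolution}
Let $\HH=L^2([0,1)\times\R)$, with variables $(u,x)$, and let $L_\tau$ act on $\HH$ in the variable $x$. By \eqref{eq:kernel},
\begin{equation}\label{eq:U}
Uf(u,x):=S_{x-u}f(x)=\int_{-L}^LK_0(u,u+y)\,f(x+y)\,dy .
\end{equation}
So $U$ commutes with translations, and $\partial_xUg=U(g')$ for $g\in C^1_c$. If $F(\beta,x)\ge0$ is $1$-periodic in $\beta$, then
\begin{equation}\label{eq:shear}
\int_0^1F(x-u,x)\,du=\E_\beta F(\beta,x)\qquad\text{for every }x .
\end{equation}
In particular $\Psi_1'f(x)=\int_0^1\abs{Uf(u,x)}\,du$ and $\norm{\Psi_1'f}\le\norm{Uf}_\HH\le\norm f$. Put $Q=UL_\tau-L_\tau U$. Translation invariance gives $S_{x-u}[T_{\tau(x)}f](x)=Uf(u,\rho(x))$, and hence $G_{x-u}f(x)=(Qf-U(\tau'L_\tau f))(u,x)$. The triangle inequality, Cauchy--Schwarz in $u$ and \eqref{eq:shear} now yield
\begin{equation}\label{eq:reduce}
\norm{\Psi_1'(L_\tau f)-L_\tau\Psi_1'f}\le\norm{Qf}_\HH,\qquad
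\big(\E_\beta\norm{G_\beta f}^2\big)^{1/2}\le\norm{Qf}_\HH+\sqrt2\,\eps\norm f .
\end{equation}

\subsection{A path of warps}
Let $f\in C_c^1$. For $0\le t\le1$ define
\[
\rho_t=\mathrm{id}-t\tau,\qquad g_t=(L_\tau f)\circ\rho_t^{-1},\qquad b_t=\tau\circ\rho_t^{-1}.
\]
The derivative $\rho_t'=1-t+t\rho'$ satisfies $\frac12\le\rho_t'\le2\rho'$. By the inverse function theorem, $g_t(x)$ is $C^1$ in $(t,x)$. It has compact support, $g_0=L_\tau f$ and $g_1=f$. Moreover
\begin{equation}\label{eq:path}
\partial_tg_t=b_tg_t',\qquad\norm{b_t'}_\infty\le2\eps,\qquad\norm{g_t}^2=\int\abs{f\circ\rho}^2\rho_t'\le2\norm f^2,
\end{equation}
where the first identity comes from differentiating $g_t(\rho_t(x))=L_\tau f(x)$ in $t$.

\begin{proposition}[From commutators to warps]\label{prop:path}
Let $S_\beta$ be any operators with bounded Borel kernels satisfying \eqref{eq:kernel}, and define $U$ and $Q$ as above. Suppose that
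\[
\big(\E_\beta\norm{S_\beta(bg')-b\,S_\beta(g')}^2\big)^{1/2}\le B\norm{b'}_\infty\norm g
\]
for all $b$ and $g$ as in Proposition~\ref{prop:comm}. Then $\norm{Qf}_\HH\le4B\eps\norm f$ for all $f\in L^2$.
\end{proposition}
\begin{proof}
By \eqref{eq:U} and Young's inequality $Q$ is bounded, so we may take $f\in C^1_c$. The function $W_t(u,x)=Ug_t(u,\rho_t(x))$ satisfies $W_0-W_1=Qf$. Differentiating under the integral in \eqref{eq:U}, and using $\partial_t\rho_t=-b_t\circ\rho_t$, we find
\[
\partial_tW_t(u,x)=\big[U(b_tg_t')-b_t\,U(g_t')\big](u,\rho_t(x)).
\]
By \eqref{eq:shear} and the hypothesis, the bracket has norm at most $B\norm{b_t'}_\infty\norm{g_t}$ in $\HH$. Composition with $\rho_t$ costs at most a factor $\sqrt2$. Hence $\norm{\partial_tW_t}_\HH\le4B\eps\norm f$ by \eqref{eq:path}, and we integrate over $t\in[0,1]$.
\end{proof}

\subsection{Pooling and the feature map}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
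Propositions~\ref{prop:comm} and~\ref{prop:path} give $\norm{Qf}_\HH\le C\eps\norm f$, and (i) follows from \eqref{eq:reduce}.

For (ii) we use the same path. If $f\in C^1_c$, then
\[
A_Jf-A_JL_\tau f=\int_0^1A_J(b_tg_t')\,dt=\int_0^1\big[\phi_J'*(b_tg_t)-\phi_J*(b_t'g_t)\big]\,dt .
\]
Young's inequality, \eqref{eq:path} and density show that
\[
\norm{A_JL_\tau-A_J}\le\sqrt2\,\big(2^{-J}\norm{\phi'}_1\norm\tau_\infty+2\eps\big).
\]
This bounds the first component of $\Phi(L_\tau f)-\Phi f$. The second component is
\[
A_J\big(\Psi_1'(L_\tau f)-L_\tau\Psi_1'f\big)+(A_JL_\tau-A_J)\Psi_1'f,
\]
and we conclude by (i), $\norm{A_J}\le1$ and $\norm{\Psi_1'f}\le\norm f$.
\end{proof}

%==================================================================
\section{Extensions}\label{sec:ext}

From here on we use the Fourier transform $\widehat f(\xi)=\int f(x)e^{-2\pi ix\xi}\,dx$.

\subsection{Haar with general warps}
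Let $\psi=h=\one_{[0,1/2)}-\one_{[1/2,1)}$. Then $\Theta$ takes the values $1,-1,-1,1$ on the four quarters of $[0,1)$. Put $\ell=\log(e/\eps)$.

\begin{proof}[Proof of Theorem~\ref{thm:haar}]
The left endpoints at each scale are uniformly distributed, so for real $\eta\in L^1\cap L^2$ Plancherel's theorem gives
\begin{equation}\label{eq:planch}
\E_\beta\sum_{\abs I=2^{-j}}\abs{\ip g{\eta_I}}^2=\int\Big|\int g(x+2^{-j}s)\eta(s)\,ds\Big|^2dx=\int\abs{\widehat g(\xi)}^2\abs{\widehat\eta(2^{-j}\xi)}^2d\xi .
\end{equation}

\emph{Smoothing.} Let $\chi=h*\eps^{-1}\one_{[0,\eps]}$ and $\tilde S_\beta f=\sum_I\ip f{\chi_I}\Theta_I$, with associated operators $\tilde U$ and $\tilde Q$. We apply the previous sections with $L=2$ and $\delta=\frac12$. The function $\chi$ has mean zero, and $\chi'=(h-T_\eps h)/\eps$. Thus $[\chi]\le C$, $[\chi']\le C/\eps$ and $\norm{\chi'}_1\le4$. Also $\abs{\widehat h(s)-\widehat\chi(s)}\le C\min(\eps\abs s,\eps,\abs s^{-1})$, and the squares of these bounds at the points $s=2^{-j}\xi$ sum to at most $C\eps^2\ell$. By \eqref{eq:planch} and the orthonormality of $(\Theta_I)$,
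\[
\norm{Q-\tilde Q}\le2\sqrt2\,\norm{U-\tilde U}\le C\eps\sqrt\ell .
\]

\emph{An averaged Bessel bound.} Let $\norm{b'}_\infty\le1$. Let $e_I$ denote either $(\chi')_I$ or the function $a_I^\circ$ of \eqref{eq:mean} for $\zeta=\chi$. In both cases $e_I$ is a mean-zero bump of size at most $C/\eps$, and $\abs{e_I}\le\omega_I$ with $\omega=2\abs{\chi'}+\one_{[0,1)}$. Define
\[
V_j:L^2\to L^2([0,1);\ell^2),\qquad V_jg(\beta)=\big(\ip g{e_I}\big)_{I\in\D^\beta,\,\abs I=2^{-j}} .
\]
Applying \eqref{eq:planch} to $\abs g$ and $\omega$ gives $\norm{V_j}\le\norm\omega_1\le9$. Next, $V_jV_k^*$ is an integral operator on $[0,1)$ whose kernel at $(\beta,\beta')$ is the Gram block between scale $j$ of $\D^\beta$ and scale $k$ of $\D^{\beta'}$. The proof of \eqref{eq:gram} does not require the two offsets to agree. Hence $\norm{V_jV_k^*}\le C\min(1,\eps^{-2}2^{-\abs{j-k}/4})$. Summing over diagonals, the block matrix $(V_jV_k^*)$ has norm at most $C\ell$, which means that
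\[
\E_\beta\sum_I\abs{\ip g{e_I}}^2\le C\ell\norm g^2 .
\]

\emph{Upper bound.} Identity \eqref{eq:three} holds for $\tilde S_\beta$ with $\chi$ in place of $\psi$. The families $(\chi_I)$, $(\Theta_I)$ and $((b-b(x_I))Z_I')$ are Bessel with absolute bounds, by Lemmas~\ref{lem:bessel} and~\ref{lem:weight}. The two remaining coefficient sequences are controlled by the last display, \eqref{eq:mean} and \eqref{eq:carleson}, where the constant is absolute because $[\chi]\le C$. So Proposition~\ref{prop:path} applies to $\tilde S_\beta$ with $B=C\sqrt\ell$, and $\norm Q\le C\eps\sqrt\ell$. The proof of Theorem~\ref{thm:main} now goes through unchanged.

\emph{Sharpness.} Take $\eps\le\frac18$, $\tau(x)=\eps x$, $J=\lfloor\log_2\frac1\eps\rfloor-2$ and $f=\one_{[0,\eps]}$. Then
\[
G_\beta f(x)=\int K_\beta(x,v)\,d_x(v)\,dv,\qquad d_x=(1-\eps)\one_{[0,\eps/(1-\eps)]}-\one_{[\eps x,\,\eps x+\eps]} .
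\]
For $0\le x\le\frac12$ the function $d_x$ has mean zero and is supported in $[0,2\eps]$, and $\int_p^\infty d_x=-\eps(x-p)$ for $p\in[\frac\eps2,\eps]$. For $0\le j<J$ let $\Omega_j$ be the event that some $I\in\D^\beta$ of length $2^{-j}$ has its midpoint $p$ in $[\frac\eps2,\eps]$. It has probability $2^j\eps/2$. All midpoints and endpoints lie on a grid of spacing $2^{-J-1}\ge2\eps$. Hence the events $\Omega_j$ are disjoint, and on $\Omega_j$ the only possible jump of $K_\beta(x,\cdot)$ in $[0,2\eps]$ is at $p$.

Let $\frac14\abs I<x-p<\frac38\abs I$, so that $0\le x\le\frac12$. Only $I$ and its right child contribute to the jump at $p$, and each contributes $-2/\abs I$. Therefore $G_\beta f(x)=4\eps(x-p)/\abs I\ge\eps$, and
\[
\E_\beta\norm{G_\beta f}^2\ge\sum_{j<J}\frac{2^j\eps}2\cdot\frac{2^{-j}\eps^2}8=\frac J{16}\,\eps^2\norm f^2 .
\]
Since $J$ is comparable to $\ell$, the upper bound is attained up to a constant.
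\end{proof}

\subsection{A single lattice}
The next statement contains the inequalities of [Chu26, Theorem 1.2(i)]. The Taylor expansion and the Fourier series in its proof are Chung's. We replace the $T(1)$ theorem by Proposition~\ref{prop:comm}, and the BMO argument by a test function.

\begin{proposition}[One lattice]\label{prop:single}
Let $\psi\in C^{1,\delta}$. For every $\beta$ we have $\norm{G_\beta}\le C(\eps+(J+1)\eps^{1+\delta})$. If $\tau(x)=c+\eps x$ with $\eps>0$, then $\norm{G_\beta}\ge\frac12\sigma_\eps\sqrt{J+1}$ for all $\beta$ and all $J\ge J_0(\eps)$, where
\[
\sigma_\eps^2=\sum_{o\in2\Z+1}\Big|\sum_{i\ge0}\gamma_{2^io}\Big|^2,\qquad\gamma_n=\lambda\,\widehat\psi(\lambda n)\,\widehat\Theta(-\eps\lambda n),\qquad\lambda=\frac1{1-\eps}.
\]
\end{proposition}
\begin{proof}
A change of variable gives $G_\beta=N\Lambda_\tau$, where $N$ has kernel $K_\beta(x,v)-K_\beta(x,v+\Delta)$ with $\Delta=\tau(x)-\tau(v)$. After an integration by parts, the first-order kernel $-\Delta\,\partial_vK_\beta$ sends $g\in C^1_c$ to $\tau S_\beta(g')-S_\beta(\tau g')-S_\beta(\tau'g)$. This operator has norm at most $C\eps$ by Proposition~\ref{prop:comm}. At scale $j$ the Taylor remainder vanishes for $\abs{x-v}>2L2^{-j}$ and is otherwise at most $C2^{j(2+\delta)}\abs\Delta^{1+\delta}\le C2^j\eps^{1+\delta}$. Schur's test and $\norm{\Lambda_\tau}^2\le\frac32$ give the upper bound.

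For the affine warp, the integral in $x$ of the kernel of $N$ is $-P_J(v-\beta)$, where
\[
P_J(t)=\sum_{j=0}^JP(2^jt),\qquad P(t)=\sum_{k\in\Z}\int\Theta(s)\,\psi\big((1-\eps)(t-k)+\eps s\big)\,ds .
\]
The $1$-periodic function $P$ has Fourier coefficients $\gamma_n=O(1/\abs n)$, so $\sigma_\eps<\infty$. For $o$ odd and $0\le k\le J$, the coefficient of $P_J$ at frequency $2^ko$ is $\sum_{i=0}^k\gamma_{2^io}$. Parseval's identity, Ces\`aro convergence in $k$ and Fatou's lemma in $o$ give
\[
\liminf_{J\to\infty}\,(J+1)^{-1}\norm{P_J}_{L^2(0,1)}^2\ge\sigma_\eps^2 .
\]
The kernel of $N$ vanishes for $\abs{x-v}>2L$, so $N^*\one_{[-r-2L,\,r+2L]}=-P_J(\cdot-\beta)$ on $[-r,r]$. Letting $r\to\infty$ shows that $\norm N\ge\norm{P_J}_{L^2(0,1)}$. Finally, $\Lambda_\tau$ is $\sqrt{1-\eps}$ times a unitary operator, so $\norm{G_\beta}\ge\norm N/\sqrt2$.
\end{proof}

%==================================================================
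\section{Discussion}\label{sec:disc}

\paragraph{Summary.}
The first-order commutator is bounded on every lattice, uniformly in $J$. In Theorem~\ref{thm:main} the average over lattices serves one purpose: it makes the shift translation invariant, so that the first-order bound can be integrated along a path. When $\sigma_\eps>0$, Proposition~\ref{prop:single} shows that no such integration is possible on a fixed lattice.

\paragraph{Limitations.}
(1) We have not tracked constants, and we do not revisit the explicit finite-depth bounds or the phase alignment results of [Chu26]. (2) The optimality in Theorem~\ref{thm:haar} concerns the linear defect $G_\beta$ only. (3) As in [Chu26], positivity of $\sigma_\eps$ is not proved.

\paragraph{Further directions.}
We do not know whether the modulus in $\Psi_1'$ removes the factor $\sqrt{\log(e/\eps)}$ for Haar. Also, Proposition~\ref{prop:path} uses nothing about the shift beyond \eqref{eq:kernel}. For shifts of higher complexity it therefore reduces stability to a first-order estimate, whose best dependence on the complexity remains to be found.

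\begin{thebibliography}{Sem07}\small
\bibitem[Cal65]{Cal65} A.~P.~Calder\'on, Commutators of singular integral operators, \emph{Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.} 53 (1965), 1092--1099.
\bibitem[CJ87]{CJ87} M.~Christ, J.-L.~Journ\'e, Polynomial growth estimates for multilinear singular integral operators, \emph{Acta Math.} 159 (1987), 51--80.
\bibitem[Chu26]{Chu26} D.~Chung, Random dyadic shift scattering: scale-uniform deformation stability and phase-aligned Hilbert multipliers, preprint, arXiv:2611.33907 (2026).
\bibitem[CM78]{CM78} R.~R.~Coifman, Y.~Meyer, \emph{Au-del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57, 1978.
\bibitem[CM79]{CM79} R.~R.~Coifman, Y.~Meyer, Le th\'eor\`eme de Calder\'on par les ``m\'ethodes de variable r\'eelle'', \emph{C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ A--B} 289 (1979), A425--A428.
\bibitem[DJ84]{DJ84} G.~David, J.-L.~Journ\'e, A boundedness criterion for generalized Calder\'on--Zygmund operators, \emph{Ann.\ of Math.} 120 (1984), 371--397.
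\bibitem[Doo53]{Doo53} J.~L.~Doob, \emph{Stochastic Processes}, Wiley, 1953, Ch.~VII.
\bibitem[EM14]{EM14} T.~M.~Elgindi, N.~Masmoudi, $L^\infty$ ill-posedness for a class of equations arising in hydrodynamics, arXiv:1405.2478 (2014).
\bibitem[GT26]{GT26} M.~Getter, S.~I.~Trapasso, The stability landscape in wave-packet scattering: geometric rigidity and sharp Sobolev thresholds, preprint, arXiv:2607.21578 (2026).
\bibitem[M12]{M12} S.~Mallat, Group invariant scattering, \emph{Comm.\ Pure Appl.\ Math.} 65 (2012), 1331--1398.
\bibitem[MC97]{MC97} Y.~Meyer, R.~R.~Coifman, \emph{Wavelets: Calder\'on--Zygmund and Multilinear Operators}, Cambridge University Press, 1997.
\bibitem[NT23]{NT23} F.~Nicola, S.~I.~Trapasso, Stability of the scattering transform for deformations with minimal regularity, \emph{J.\ Math.\ Pures Appl.} 180 (2023), 122--150.
\bibitem[P00]{P00} S.~Petermichl, Dyadic shifts and a logarithmic estimate for Hankel operators with matrix symbol, \emph{C.\ R.\ Acad.\ Sci.\ Paris} 330 (2000), 455--460.
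\bibitem[Sem90]{Sem90} S.~Semmes, Square function estimates and the $T(b)$ theorem, \emph{Proc.\ Amer.\ Math.\ Soc.} 110 (1990), 721--726.
\bibitem[Sem07]{Sem07} S.~Semmes, Ode to commutator operators, arXiv:math/0702462 (2007).
\end{thebibliography}
\end{document}
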